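\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\exc}{exc}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\k{\mathbf{k}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\P{\mathfrak{P}}
\def\G{\mathcal{G}}
\def\ka{\kappa}
\def\e{\varepsilon}

\begin{document}

\title[Local factorization in positive characteristic]{Local factorization and toroidalization of generating sequences in positive characteristic}
\author{Claude}
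\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\k$ be an algebraically closed field of characteristic $p>0$, and let $\nu$ be a valuation of a function field $K$ of dimension $n$ over $\k$. Assuming principalization and weak factorization in dimensions at most $n$, we prove that any two algebraic regular local rings of $K$ dominated by $\nu$ have a common iterated monoidal transform along $\nu$. Thus Abhyankar's local factorization conjecture follows from functorial resolution of singularities, although local monomialization, on which the proof in characteristic zero rests, fails in characteristic $p$. Under the same hypotheses we monomialize tame extensions along zero dimensional valuations of rank one, and in rational rank one we toroidalize their generating sequences.
\end{abstract}
\maketitle

\section{Introduction}

Let $\k$ be an algebraically closed field, and let $K$ be an algebraic function field of transcendence degree $n$ over $\k$. A \emph{model} of $K$ is a regular local ring, essentially of finite type over $\k$, with quotient field $K$. It is a model \emph{along} a $\k$-valuation $\nu$ if $\nu$ dominates it. A \emph{monoidal transform along $\nu$} blows up a regular prime and localizes at the center of $\nu$. A family $\{Q_i\}$ in a model $R$ is a \emph{generating sequence} of $\nu$ if each ideal $\{g\in R\mid\nu(g)\ge\gamma\}$ is generated by products of the $Q_i$.

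Let $K^*/K$ be a finite extension, and let $R$ and $S$ be models of $K$ and $K^*$ along a valuation of $K^*$. For $n=2$ and characteristic zero, Ghezzi, H\`a and Kashcheyeva \cite{GHK} refined the Strong Monomialization theorem of \cite{CP}: after quadratic transforms of $R$ and $S$, generating sequences of the two rings are related toroidally. The defectless case in characteristic $p$ is treated in \cite{GK}.

These results depend on a property of surfaces due to Zariski and Abhyankar \cite{Ab1}: a two dimensional model which dominates another is an iterated quadratic transform of it. This has no analogue for $n\ge3$ \cite{Sa,Sh}, so in higher dimension even the case $K^*=K$ is a problem. Abhyankar's \emph{local factorization conjecture} \cite[p.~237]{Ab2} asserts that two models along $\nu$ have a common iterated monoidal transform.

In characteristic zero the conjecture is a theorem. Cutkosky's Local Monomialization theorem \cite{C1,C2} reduces it to a monomial problem, solved by Christensen \cite{Ch} for $n=3$ and by Karu \cite{Ka} in general; see also \cite{CS}. The global version for threefolds was recently proved in \cite{TZ}. In characteristic $p$, local monomialization is false in every dimension $n\ge2$ \cite{C3}. Since the false statement already concerns surfaces, resolution of singularities cannot repair this argument, and we know of no earlier proof of the conjecture in all dimensions from any form of resolution.

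Our main theorems supply such a proof. The hypotheses (P) and (W), stated in Section \ref{statement}, are the local forms of principalization and weak factorization.

\begin{theorem}\label{main}
Let $\k$ have characteristic $p>0$, and assume {\rm(P)} and {\rm(W)} in dimensions at most $n$. Let $\nu$ be any $\k$-valuation of $K$, and let $R$, $S$ be models of $K$ along $\nu$. Then there exist sequences of monoidal transforms $R\to\bar R$ and $S\to\bar S$ along $\nu$ with $\bar R=\bar S$.
\end{theorem}

\begin{theorem}\label{tame}
Under the same hypotheses, let $K^*/K$ be finite, let $\nu^*$ be a rank one valuation of $K^*$ with residue field $\k$ and rational rank $r$, and let $\nu=\nu^*|_K$. Suppose that the degree $e$ of the extension of henselizations is prime to $p$. Let $R$, $S$ be models of $K$, $K^*$ along $\nu^*$. Then there exist sequences of monoidal transforms $R\to\bar R$ and $S\to\bar S$ along $\nu^*$ such that $\bar S$ dominates $\bar R$ and, for suitable regular parameters and units $\gamma_i\in\bar S$,
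$$u_i=\gamma_i\,x_1^{a_{i1}}\cdots x_r^{a_{ir}}\quad(i\le r),\qquad u_i=x_i\quad(i>r),\qquad\det(a_{ij})\ne0.$$
If $r=1$, then $u_1=\gamma_1x_1^e$, and adjoining $x_1$ to any generating sequence of $\nu$ in $\bar R$ gives a generating sequence of $\nu^*$ in $\bar S$.
\end{theorem}

Both theorems are conditional, and we do not prove (P) or (W). In characteristic zero these are theorems of Hironaka \cite{H} and of \cite{AKMW}. In characteristic $p$, weak factorization follows from functorial resolution \cite{AT}. A proof of resolution in large characteristic is sketched in \cite{PS}, which also reports an announcement in all characteristics. We do not use these announcements, and we have not checked that they give (P) and (W).

The essential case is a real valuation of positive transcendence defect. The proof proceeds as follows.
\begin{enumerate}
\item Translating one coordinate by a generic amount replaces $\nu$ by a \emph{thickening} $\nu'$ of smaller transcendence defect (Lemma \ref{thick}).
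\item If a model is stable under this translation, then every sequence of monoidal transforms of it along $\nu'$ can be moved to a sequence along $\nu$ (Proposition \ref{translate}). By induction, it suffices to make $R$ and $S$ stable under one and the same translation.
\item A model is stable in the directions of its own coordinates. We show that stability can be passed from one direction to any commuting direction (Lemma \ref{key}). This is the core of the argument, and it is again an induction on the transcendence defect.
\item Weak factorization joins the coordinates of $R$ to those of $S$ by a chain of commuting directions (Proposition \ref{adapt}).
\end{enumerate}
No morphism is monomialized in the proof of Theorem \ref{main}, and this is why the defect causes no obstruction.

Some ingredients are familiar. The depth of Section \ref{thickenings} is the supremum of the invariant used to define abstract key polynomials \cite{DMS}, and a thickening is a larger disc in a Berkovich line \cite{Ber}. Induction on the transcendence defect by means of such discs appears in \cite{Ke,T}.

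\section{Statement of the hypotheses}\label{statement}

From now on $\k$ has characteristic $p>0$. For a valuation $\nu$ of $K$ with ring $V$ and value group $\Gamma$, let $r(\nu)$ be the rational rank and $d(\nu)$ the transcendence degree of the residue field. Set
$$h(\nu)=n-d(\nu),\qquad\delta(\nu)=h(\nu)-r(\nu).$$
The integer $\delta(\nu)$ is the \emph{transcendence defect}. It equals $n-\trdeg_\k\gr_\nu K$, where $\gr_\nu K$ is the graded ring of initial forms.

A \emph{boundary} on a model $U$ is the divisor of a product $y_U=y_1\cdots y_l$ of part of a regular system of parameters. A model with a boundary is a \emph{pair}. A component $E$ of the boundary has an equation $y_E$ and a valuation $\ord_E$. A \emph{monomial} is a unit times a product of nonnegative powers of the $y_E$; in a \emph{Laurent monomial} the powers are arbitrary.

A prime is \emph{permissible} if it is generated by part of a regular system of parameters containing the $y_E$. The monoidal transform with such a center is a pair, whose boundary consists of the old components and the exceptional divisor. Centers of height one are allowed. The transform is \emph{admissible} if the center contains $y_U$, and \emph{toric} if the center is generated by some of the $y_E$. A \emph{descendant} of $U$ along $\nu$ is a pair obtained by admissible transforms along $\nu$.

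A pair $U$ \emph{lies over} a model $T$ if it dominates $T$ and the Jacobian $J_{U/T}$ is a monomial. Then $U[1/y_U]$ is \'etale over $T$, and the descendants of $U$ also lie over $T$.

We assume the following for every function field over $\k$ of dimension at most $n$ and every valuation $\nu$ of it.
\begin{itemize}
\item[(P)] Let $U$ be a pair along $\nu$ and $I\subset U$ a nonzero ideal. There is a sequence of monoidal transforms along $\nu$, with permissible centers containing the extension of $I$, after which $I$ is generated by a monomial.
\item[(W)] Let $U$, $U'$ be pairs along $\nu$ such that $U'$ lies over $U$ and its boundary is the reduced preimage of that of $U$. There is a chain $U=U_0,U_1,\dots,U_m=U'$ of pairs along $\nu$ with the same two properties, in which one of any two consecutive pairs is an admissible transform of the other.
\end{itemize}

We also use two combinatorial facts. Toric transforms principalize any monomial ideal \cite{Go}. The second fact is Karu's theorem \cite{Ka}: if a vector with rationally independent coordinates lies in the interior of two nonsingular cones, then smooth star subdivisions along this vector transform them into the same cone.

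When $\nu$ is real, all pairs are understood to have nonempty boundary. A pair along $\nu$ is then \emph{full} if the $\nu(y_E)$ span $\Gamma\otimes\mathbb Q$ and its residue field has transcendence degree $d(\nu)$. A full pair has dimension $h(\nu)$.

\begin{lemma}\label{monomials}
Let $\nu$ be real, let $U$ be a pair along $\nu$, and let $G$ be a finite set of nonzero elements of $K$.
\begin{enumerate}
\item $U$ has a descendant $U'$ on which each $g\in G$ is a Laurent monomial, with $g\in U'$ if $\nu(g)\ge0$ and $g\in y_{U'}U'$ if $\nu(g)>0$. These properties pass to further descendants. If the elements of $G$ are already Laurent monomials on $U$, toric transforms suffice.
\item $U$ has a full descendant lying over any given model along $\nu$. Toric transforms reduce the boundary of a full pair to $r(\nu)$ components.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\ne a\in U$, apply (P) to $(a,y_U^N)$ with $N\nu(y_U)>\nu(a)$. The centers are admissible, and $a$ becomes a monomial. Toric transforms then make a Laurent monomial of nonnegative value regular. If $\nu(g)>0$, make $g^N/y_U$ regular for some large $N$; then $y_{U'}$ divides $g$. This proves (1).

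The first assertion of (2) follows from (1). If the $\nu(y_E)$ are dependent, toric transforms turn a nontrivial Laurent monomial of value zero into a unit, and this removes a component.
\end{proof}

\section{Abhyankar valuations and valuations of higher rank}

\subsection{Real valuations of transcendence defect zero}

\begin{lemma}\label{abhyankar}
Let $\nu$ be real with $\delta(\nu)=0$. A full pair along $\nu$ has the residue field of $\nu$. Any two pairs along $\nu$ have descendants with the same underlying ring.
\end{lemma}

\begin{proof}
The $y_E$ of a full pair form a regular system of parameters with independent values. A nonzero element of the pair is a sum of monomials with distinct values. So the pair has the residue field of $\nu$, and the $\nu(y_E)$ are a basis of $\Gamma$.

Take the two pairs $R$, $S$ full, with $S$ dominating $R$ and $y_R$ a monomial on $S$. Their parameters are related, up to units, by a unimodular matrix. By Zariski's Main Theorem, $S$ is the corresponding toric modification of $R$. Now apply Karu's theorem.
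\end{proof}

\subsection{Valuations of rank at least two}

\begin{proposition}\label{rank}
If Theorem \ref{main} holds for real valuations of $K$ and in dimensions less than $n$, then it holds for $K$.
\end{proposition}

\begin{proof}
Let $\nu_1$ be the rank one coarsening of $\nu$. For a model $R$ along $\nu$, let $P_R$ be the center of $\nu_1$. Put $A=R_{P_R}$, with maximal ideal $\n$, and $B=R/P_R$.

We can make $B$ regular without changing $A$. Indeed, apply (P) to $P_R$ with empty boundary. A center which meets $\operatorname{Spec}A$ must be the strict transform of $P_R$. Such a center has to occur, and we stop just before it.

Let $B$ be regular, so that $\Lambda_R=P_R/P_R^2$ is a lattice in $\n/\n^2$. A monoidal transform of $B$ with center $Q/P_R$ lifts to the transform of $R$ with center $Q$. The lift preserves $A$ and divides $\Lambda_R$ by an exceptional equation.

Fix a boundary on $B$. For a monomial $g\in B$ with lift $\tilde g\in R$, let $R(g)$ be the localization of $R[P_R/\tilde g]$ at the center of $\nu$. It is independent of the lift, and is obtained by lifting transforms with centers of height one. If $x$ is a minimal generator of $P_R$ and $m$ lifts a boundary parameter, the transform with center $(x,m)$ preserves $A$ and $B$ and divides $x$ by $m$. Finally, recall that a matrix over a local domain is equivalent to a diagonal one if all its ideals of minors are principal.

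\emph{Step 1: a monoidal transform of $A$ along $\nu_1$ is induced by monoidal transforms of $R$.} Let $x_1',\dots,x_s'\in R$ be regular parameters of $A$ generating the center. Consider the matrix of their classes in a basis of $\Lambda_R$. Apply (P) in $B$ to its ideals of minors, and lift. After a change of generators we have $x_i'=\tilde g_ix_i+\xi_i$, where the $x_i$ are minimal generators of $P_R$, the $g_i$ are monomials, and $\xi_i\in P_R^2$. With $\tilde g=\prod\tilde g_i$, the elements $x_i'/\tilde g_i\tilde g$ are part of a regular system of parameters of $R(g)$. Blow up the prime they generate.

By Step 1 and the real case, we may assume that $R$ and $S$ have the same $A$. By the lower dimensional case we may assume that they also have the same regular $B$.

\emph{Step 2: the normal directions.} Put $C(R)=\bigcup_gR(g)$. This is a local ring with quotient $B$, and $\n\cap C(R)$ is divisible by every element whose image in $B$ is a monomial. The ring $S$ is a localization of an algebra generated by finitely many elements $a+x/b$, with $a\in R$, $x\in P_R$ and $b\in R\setminus P_R$. The same holds with $R$ and $S$ exchanged.

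By (P) in $B$, make the images of all these denominators monomials, and make the matrix relating $\Lambda_R$ to $\Lambda_S$ equivalent to a diagonal matrix of Laurent monomials. Lift these transforms to both rings. The old $S$ now lies in $C(R)$. By the divisibility just noted, so do its successive lifts and the rings $S(g)$. By symmetry, $C(R)=C(S)$. Dividing individual generators by boundary parameters, we arrange also that $\Lambda_R=\Lambda_S$.

Choose $g_0$ with $S\subset R(g_0)$. Each generator of $P_S$ has the form $x+\xi$, with $x\in P_R$ and $\xi\in P_{R(g_0)}^2$. Let $g$ be divisible by $g_0^2y_B$. Then $(x+\xi)/\tilde g\in R(g)$. Moreover, lifts of a boundary parameter of $B$ to $R$ and to $S$ differ by a unit factor in $R(g)$. Hence $S(g)\subset R(g)$. By symmetry, $S(g)=R(g)$ for sufficiently divisible $g$.
\end{proof}

In the rest of the paper all valuations are real.

\section{Construction of thickenings}\label{thickenings}

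A \emph{frame} on a model $T$ is a set of $n$ elements of $T$ whose differentials are a basis of $\Omega_{T/\k}$. A \emph{direction} $D$ of the frame is a choice of one coordinate $t$. Let $F$ be the field generated by the other coordinates, and let $D^{(j)}$ be the Hasse derivatives with respect to $t$ over $F$. They preserve $T$, and they depend only on $F$ and $t$. Derivatives in different directions of one frame commute.

Let $w$ be a valuation of $K$ which is nonnegative on $T$. Its \emph{depth} in the direction $D$ is
$$\ka_D(w)=\sup\Big\{\frac{w(g)-w(D^{(j)}g)}{j}\ \Big|\ 0\ne g\in K,\ j\ge1\Big\}\in[0,\infty].$$
The Taylor map $g\mapsto\sum s^jD^{(j)}g$ is a ring homomorphism. So an upper bound for these quotients, strict or not, need only be checked on a subring with quotient field $K$.

For $\rho>0$ define the \emph{thickening} $w_\rho$ by
$$w_\rho(g)=\min_{j\ge0}\big(w(D^{(j)}g)+j\rho\big),\qquad g\in T.$$
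It is the pullback, under the Taylor map, of the Gauss valuation with $w(s)=\rho$. It agrees with $w$ on $F$, and it equals $w$ exactly when $\rho\ge\ka_D(w)$. Since the derivatives commute,
\begin{equation}\label{commute}
\ka_D(w_\rho)\le\rho,\qquad\ka_{D'}(w_\rho)\le\ka_{D'}(w)
\end{equation}
for every direction $D'$ of the frame.

For real $a\ge\ka_D(w)$ there is a homomorphism
$$\varphi_a:\gr_wK\to(\gr_wK)[[s]],\qquad\ini(g)\mapsto\sum\ini(D^{(j)}g)s^j,$$
where the sum is over the $j$ with $w(D^{(j)}g)+ja=w(g)$. It fixes $\gr_wF$. A field is algebraically closed in its power series ring, so $\varphi_a$ is the inclusion as soon as it fixes a transcendence basis.

We call $D$ \emph{transversal} for $w$ if $\gr_wK$ is algebraic over $\gr_wF$.

\begin{lemma}\label{thick}
\begin{enumerate}
\item $D$ is transversal for $w$ if and only if the supremum defining $\ka_D(w)$ is not attained. In particular, directions of infinite depth are transversal.
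\item If $D$ is transversal and $0<\rho<\ka_D(w)$, then $\delta(w_\rho)=\delta(w)-1$. If $\rho$ is a value of $w$, then also $h(w_\rho)=h(w)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $D$ is transversal and $a=\ka_D(w)$ is finite, then $\varphi_a$ is the inclusion. This says that the supremum is not attained.

Let $m=\trdeg\gr_wK$ and $0<\rho<\ka_D(w)$. Suppose that $g_1,\dots,g_m\in T$ have algebraically independent initial forms and satisfy
\begin{equation}\label{constant}
w(D^{(j)}g_i)+j\rho>w(g_i)\qquad\text{for all }j\ge1.
\end{equation}
Choose $g\in T$ with $w_\rho(g)<w(g)$. The Taylor series of $g_i$ has initial form $\ini(g_i)$, while the initial form of the series of $g$ involves $s$. Hence
$$m+1\le\trdeg\gr_{w_\rho}K\le\trdeg\gr_wF+1\le m+1.$$

If the supremum is not attained, it is positive, as $g=t$ or $g=t+1$ shows. Then (\ref{constant}) holds for any finite subset of $T$ when $\rho$ is close to $\ka_D(w)$, because only finitely many $j$ matter. So $D$ is transversal. If $D$ is transversal we may take the $g_i$ in $F$, and every $\rho$ works. For the last assertion, note that the value group of $w_\rho$ lies between those of $w|_F$ and $w$.
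\end{proof}

Let $U$ be a pair along $\nu$ lying over $T$. The $D^{(j)}$ preserve $U[1/y_U]$. For a boundary component $E$ write $\ka_D(E)=\ka_D(\ord_E)$. This is finite, since no direction is transversal for a divisorial valuation. If $a_E\ge\ka_D(E)$ for all $E$, then in multi-index notation
\begin{equation}\label{poles}
D^{(j)}(y^mU)\subset y^{m-\lfloor ja\rfloor}U.
\end{equation}
For a monomial $g$, put
$$\ka_D(U)=\sum_E\ka_D(E)\nu(y_E),\qquad\exc_D(U,g)=\sum_E\big(\ka_D(E)-\ord_Eg\big)^+\nu(y_E).$$
Thus $\ka_D(U)\le\nu(g)+\exc_D(U,g)$. By (\ref{poles}), the exceptional divisor $E'$ of a toric transform satisfies $\ka_D(E')\le\ord_{E'}(y^a)$. So toric transforms do not increase $\ka_D(U)$.

\begin{definition}
Let $D$ be transversal for $\nu$, and let $U$ lie over $T$. The pair $U$ is \emph{adapted} to $D$ if $\ka_D(U)<\ka_D(\nu)$. A \emph{coefficient} for $D$ on $U$ is a monomial $f$ such that $\nu(f)<\ka_D(\nu)$ and $\ord_Ef\ge\ka_D(E)+2$ for all $E$.
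\end{definition}

A coefficient satisfies
\begin{equation}\label{coef}
f^jD^{(j)}(y^mU)\subset y^my_U^{2j}U.
\end{equation}
Consequently $\nu_{\nu(f)}$ dominates $U$ and agrees with $\nu$ on monomials.

\section{Translation of sequences of monoidal transforms}

Let $\hat V$ be the completion of the valuation ring of $\nu$. Hats on models denote completion at the maximal ideal.

\begin{proposition}\label{translate}
Let $f$ be a coefficient for $D$ on $U$, let $\nu'=\nu_{\nu(f)}$, and let $W$ be a descendant of $U$ along $\nu'$. For all but finitely many $c\in\k$ there is a descendant $W^c$ of $U$ along $\nu$, and a bijection $E\mapsto E^c$ of boundary components, with the following properties.
\begin{enumerate}
\item $\nu(y_{E^c})=\nu'(y_E)$, and $\ord_{E^c}g=\ord_Eg$ for every monomial $g$ of $U$.
\item $\ka_{D'}(E^c)\le\ka_{D'}(E)+(\ka_D(E)-\ord_Ef)^+$ for every direction $D'$ of the frame.
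\item If a given $g\in U$ is a monomial on $W$, and $f^jD^{(j)}g\in g\,y_WW$ for all $j\ge1$, then $g$ is a monomial on $W^c$.
\item There is a homomorphism $\psi_c:T\to\hat V$, depending only on $D$, $f$, $c$, as follows. Let $W$ be a localization of a given finitely generated algebra $B$. Then $\psi_c$ extends to $B$. If $W_c$ is the localization of $B$ at the preimage of $\m_{\hat V}$, there is an isomorphism $\widehat{W^c}\to\widehat{W_c}$ which matches the boundaries and sends $a\in T$ to $\sum_j(cf)^jD^{(j)}a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $y=y_U$, and denote $y$-adic completion by a star. By (\ref{coef}),
$$\sigma(g)=\sum_j(cf)^jD^{(j)}g$$
defines an automorphism of $U^*$. It is the identity modulo $y^2$, and it multiplies each monomial by an element of $1+y^2U^*$. Put $\eta=\sigma^{-1}(t)-t=-c\,\sigma^{-1}(f)$. Then
$$\sigma^{-1}(g)=\sum_j\eta^jD^{(j)}g,\qquad g\in U.$$
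Indeed, both sides are homomorphisms which agree on the frame and modulo $y$. So they agree on $T$, which is \'etale over the coordinates, and hence on $U$.

Let $\psi_c$ be $\sigma^{-1}$ followed by the natural map $U^*\to\hat V$. The image of $\eta$ is the unique solution in $f\hat V$ of $\eta=-c\sum_j\eta^jD^{(j)}f$, since the right side is a contraction by (\ref{coef}). So $\psi_c|_T$ does not depend on $U$. As $\eta\in-cf(1+y^2U^*)$, for $0\ne g\in U$ the part of $\psi_c(g)$ of value $\nu'(g)$ is a nonzero polynomial in $c$. Therefore
\begin{equation}\label{generic}
\nu(\psi_cg)=\nu'(g)\qquad\text{for all but finitely many }c.
\end{equation}

Spread out the sequence $U=W_0\to\dots\to W_m=W$ to finitely generated algebras $B_0\subset\dots\subset B_m$. We may arrange that the boundaries and the centers are defined and permissible at all their points. Apply (\ref{generic}) to the numerators and denominators of the generators, the boundary equations and the equations of the centers. For almost all $c$, the map $\psi_c$ extends to $B_m$, and localizing gives admissible transforms $U=W_{0,c}\to\dots\to W_{m,c}=W_c$ with the same boundary equations as before.

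We now construct pairs $W_i^c$ along $\nu$, with isomorphisms $W_{i,c}^*\to(W_i^c)^*$ which extend $\sigma^{-1}$ and are compatible with the maps to $\hat V$. Start with $W_0^c=U$. The center in $W_{i,c}$ and the boundary components contain $y$. So they correspond to ideals of $W_i^c$ itself, and these define a boundary and an admissible center. Blowing up commutes with completion, and the maps to $\hat V$ select corresponding points. This gives $W_{i+1}^c$.

Properties (1) and (4) follow. In (3), take $B_m$ so that $g$ is a unit times a product of boundary equations on it. The inclusions of (3) then hold on $W_c$, since they can be checked along the boundary components. Hence $\sigma(g)$ is a unit times $g$ in $W_c^*$, and (3) follows.

For (2), let $w=\ord_E$, so that $\ord_{E^c}(g)=w(\sigma g)$ on $U$. Fix $\rho>\ka_{D'}(w)+(\ka_D(w)-w(f))^+$, and put
$$\beta=w(f)+\rho-\ka_{D'}(w)>\max(\ka_D(w),w(f)).$$
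Let $\Omega$ be the completion of $K(s)$ for the Gauss valuation with $w(s)=\rho$. For $\zeta\in\Omega$ with $w(\zeta)\ge\beta$, the map
$$\tau_\zeta(g)=\sum_{i,j}\zeta^is^jD'^{(j)}D^{(i)}g$$
is an isometric embedding of the completion of $(K,w)$ in $\Omega$. By (\ref{coef}), the $(i,j)$ term of $\tau_\zeta(f)$ has value at least
$$w(f)+i\big(w(\zeta)-w(f)+2w(y)\big)+j\big(\rho-\ka_{D'}(w)\big).$$
Hence $\zeta\mapsto c(f-\tau_\zeta f)$ is a contraction of the ball $w(\zeta)\ge\beta$. Let $\zeta$ be its fixed point. The homomorphisms $\tau_\zeta\sigma$ and $g\mapsto\sum_js^j\sigma(D'^{(j)}g)$ agree on the frame, and are congruent modulo elements of positive value. So they agree on $T$. As $\tau_\zeta$ is isometric, we get
$$\min_j\big(w(\sigma D'^{(j)}g)+j\rho\big)=w(\sigma g),\qquad g\in T.$$
This means that $\ka_{D'}(E^c)\le\rho$.
\end{proof}

Computing the invariants of $W$ with $\nu'$, we obtain for every monomial $g$ of $U$
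\begin{equation}\label{loss}
\begin{aligned}
\ka_{D'}(W^c)&\le\ka_{D'}(W)+\exc_D(W,f),\\
\exc_{D'}(W^c,g)&\le\exc_{D'}(W,g)+\exc_D(W,f).
\end{aligned}
\end{equation}

\section{Properties of adapted pairs}

Call $\nu$ \emph{bounded} if, for each $\k$-derivation $\partial$ of $K$, the differences $\nu(\partial g)-\nu(g)$ are bounded below. It suffices to check this for the partial derivatives of one frame. So if $\nu$ is unbounded, every frame has a direction of infinite depth. If $\nu$ is bounded, then so are its thickenings and its restrictions to the fields $F$.

Let $\nu$ be bounded. Then $\nu(J_{U'/U})$ is bounded above as $U'$ runs over the models along $\nu$ dominating $U$, because $J_{U'/U}^{-1}$ is a determinant of derivatives of elements of $V$. Let $A(U)$ be the supremum over the descendants of $U$. Jacobians are multiplicative, so $U$ has descendants $U'$ with $A(U')$ arbitrarily small. If $h(\nu)\ge2$, the sequence of quadratic transforms along $\nu$ is infinite and its Jacobians have summable positive values. Hence $\Gamma$ is dense in $\mathbb R$.

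Throughout this section $\nu$ is bounded, and all directions belong to one frame on a model $T$ along $\nu$.

\begin{lemma}\label{approx}
Let $h(\nu)\ge2$ and $\e>0$. Suppose given finitely many couples $(D,g)$, with $0\ne g\in K$, $\nu(g)>0$ and $\nu(g)\ge\ka_D(\nu)$. Every pair $U$ has a descendant $U'$ lying over $T$ such that $\nu(y_{U'})<\e$, each $g$ is a monomial, and $\exc_D(U',g)<\e$.
\end{lemma}

\begin{proof}
We may assume that $U$ lies over $T$ and $A(U)<\e/2$. Write $U$ as a localization of an algebra generated by finitely many quotients of nonzero elements $a\in T$. The elements $g^jD^{(j)}a/a$ have nonnegative value, and so does $g^N/a$ for large $N$. By Lemma \ref{monomials}, choose $U'$ containing these elements for $j\le N$, with $g$ a monomial and $\nu(y_{U'})<\e/2$. Then $g^jD^{(j)}a/a\in U'$ for all $j$. So $u\mapsto\sum(sg)^jD^{(j)}u$ maps $U$ into $U'[[s]]$.

Let $U=U_0\to\dots\to U_m=U'$ be the transforms, with centers of height at least two. Let $m_i$ be an element of the $i$-th center which generates it in $U_{i+1}$, and put $M_i=m_i\cdots m_{m-1}$. Then $M_0$ divides $J_{U'/U}$. Define
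$$\lambda(u)=\sum_j(sgM_0y_{U'})^jD^{(j)}u.$$
We claim that $\lambda(u)-u\in sM_iy_{U'}U'[[s]]$ for $u\in U_i$. This is clear for $i=0$. If it holds for $i$, then $\lambda(m_i)/m_i\equiv1$ modulo $sM_{i+1}y_{U'}$. So it holds for $i+1$ on the fractions $x/m_i$ with $x$ in the center, and hence on $U_{i+1}$.

For $i=m$ the claim shows that $\lambda$ preserves $U'[[s]]$ and each ideal $(y_E)$. Thus $\ka_D(E)\le\ord_E(gM_0y_{U'})$, and $\exc_D(U',g)\le\nu(M_0y_{U'})<\e$.
\end{proof}

\begin{lemma}\label{scalars}
Let $h(\nu)\ge3$, and let $U$ be full and adapted to $D$. There is $\rho_0<\ka_D(\nu)$ such that every open subinterval of $(\rho_0,\ka_D(\nu))$ contains the value of a coefficient for $D$ on some descendant of $U$.
\end{lemma}

\begin{proof}
It suffices to find $\rho_0<\ka_D(\nu)$ and descendants $U'$ with $\ka_D(U')\le\rho_0$ and $\nu(y_{U'})$ arbitrarily small. If $r(\nu)\ge2$, there are Laurent monomials of arbitrarily small positive value, and toric transforms suffice by Lemma \ref{monomials}.

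Let $r(\nu)=1$. After toric transforms the boundary is irreducible, with equation $y$. Normalize $\nu(y)=1$ and put $w=\ord_y$. Choose $a\in\mathbb Z[1/p]$ with $\ka_D(w)\le a<\ka_D(\nu)$, and let $N$ be its denominator. We describe one step of an iteration.

\emph{The center.} Let $\G=\gr_wU[1/y]=(U/y)[Y^{\pm1}]$. Every proper homogeneous ideal of $\G$ lies in $\m_U\G$. Let $\theta_j:\G\to\G$ be the part of $D^{(j)}$ of degree $-\lfloor ja\rfloor$. These operators commute, and $\varphi_a=\sum_{N\mid j}s^j\theta_j$. Call an ideal \emph{stable} if it is preserved by all $\theta_j$ with $N\mid j$. The kernel $\P$ of the map $\G\to(\G/\m_U\G)[[s]]$ induced by $\varphi_a$ is a homogeneous prime. It is the largest proper stable homogeneous ideal. Let $\p\ni y$ be the corresponding prime of $U$.

The Jacobian ideal of $\G/\P$ is nonzero and homogeneous. It is invariant under the automorphisms of $(\G/\P)[s]/(s^i)$ given by $\varphi_a$, so it is stable (compare \cite{Se}). Hence it is the unit ideal, and $U/\p$ is regular. Write $\p=(y,x_1,\dots,x_l)$.

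We have $l\ge1$. Otherwise $\P=0$. For $0\ne g\in F$, the ideal of denominators of $\ini(g)$ in $\G$ is stable, so it is the unit ideal. Thus all these initial forms are units of $\G$. The residue field of $w|_F$, of transcendence degree $n-2$, then embeds in that of $U$. This contradicts $h(\nu)\ge3$.

\emph{The transform.} Put $\lambda=\min(1,\nu(x_1),\dots,\nu(x_l))$. Blow up $\p$, and perform toric transforms until the boundary is irreducible, with equation $y'$. Then $w'=\nu(y')\ord_{y'}$ is the monomial valuation with $w'(y)=1$ and $w'(x_i)=\lambda$.

Call $j$ \emph{moving} if $\theta_j\P\not\subset\P$. The ideal generated by $\P$ and $\theta_j\P$ is stable. So for moving $j$, the operator $\theta_j$ sends some homogeneous element of $\P$ to a unit. Since the depth of $\nu$ is not attained,
$$a_j:=\frac{\lambda+\lfloor ja\rfloor}{j}=a+\frac{\lambda-\{ja\}}{j}<\ka_D(\nu),$$
where braces denote the fractional part. Let $a'$ be the maximum of $a$ and the $a_j$ with $j$ moving. We have $w'(D^{(j)}x_i)+ja'\ge\lambda$ for all $j$: for moving $j$ by the definition of $a'$, and otherwise because $y^{\lfloor ja\rfloor}D^{(j)}x_i\in\p$. Together with (\ref{poles}) and the Leibniz rule, this gives $\ka_D(w')\le a'<\ka_D(\nu)$.

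\emph{Termination.} Up to a nonzero constant, $D^{(j)}$ is the product of the operators $D^{(q)}$, where $q$ runs with multiplicity over the powers of $p$ in the $p$-adic expansion of $j$. If $\sum\lfloor qa\rfloor<\lfloor ja\rfloor$, then $\theta_j=0$. Otherwise $\{ja\}=\sum\{qa\}$, and $\theta_j$ is a constant times $\prod\theta_q$. So if $j$ is moving, there is a moving power $q\le j$ of $p$ with $\{qa\}\le\{ja\}$. Necessarily $q<N$.

It follows that if $a'>a$, then $a'=a_q$ for such a $q$. Both $1$ and $\lambda$ are multiples of $\nu(y')$. So the denominator of $a'/\nu(y')$ divides $N$, and it is smaller than $N$ if $a'>a$.

Now iterate. The bound for $\ka_D$ increases only finitely often, so it stays below some $\rho_0<\ka_D(\nu)$. Each step has Jacobian of value at least $\nu(y')$. Since $\nu$ is bounded, these values tend to zero.
\end{proof}

\begin{lemma}\label{deepen}
Let $h(\nu)\ge3$, let $f$ be a coefficient for $D$ on $U$, and let $\e>0$. Let $G\subset T$ be a finite set satisfying {\rm(\ref{constant})} for $\nu$ and $\rho=\nu(f)$. Then $U$ has a descendant $U'$ on which the elements of $G$ are monomials, with $\nu(y_{U'})<\e$ and $\ka_D(U')<\nu(f)+\e$. If $g$ is a nonunit monomial of $U$ with $\nu(g)\ge\ka_{D'}(\nu)$, we may also require $\exc_{D'}(U',g)<\e$.
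\end{lemma}

\begin{proof}
The valuation $\nu'=\nu_{\nu(f)}$ is bounded, and $h(\nu')\ge2$. For $a\in G$ and $j\ge1$, the elements $f^jD^{(j)}a/a$ have positive $\nu'$-value, and so does $f^N/a$ for large $N$. By Lemma \ref{monomials}, the hypothesis of Proposition \ref{translate}(3) holds for $G$ on some descendant along $\nu'$ and on all its descendants. By (\ref{commute}), Lemma \ref{approx} applies along $\nu'$ to $(D,f)$ and $(D',g)$. Translate the resulting pair and use (\ref{loss}).
\end{proof}

\begin{corollary}\label{cor}
Let $h(\nu)\ge3$, and let $U$ be full and adapted to $D$.
\begin{enumerate}
\item $U$ has an adapted descendant which lies over finitely many given models along $\nu$, and on which finitely many given elements are Laurent monomials.
\item Every $f_0\in F$ whose value is less than $\ka_D(\nu)$, and sufficiently close to it, is a coefficient on some descendant of $U$.
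\end{enumerate}
\end{corollary}

\begin{proof}
(1) Write the elements as quotients of elements of $T$. These satisfy (\ref{constant}) for $\rho$ close to $\ka_D(\nu)$, so Lemmas \ref{scalars} and \ref{deepen} apply. Include among the elements generators of the given models, and the Jacobian determinants of their frames with respect to a frame on $U$. Toric transforms make the generators regular and preserve adaptedness.

(2) Let $\nu(f_0)>\rho_0$. Choose a descendant with a coefficient of value less than $\nu(f_0)$. Elements of $F\cap T$ satisfy (\ref{constant}) for every $\rho$. So Lemma \ref{deepen} gives a descendant $U'$ on which $f_0$ is a Laurent monomial, with $\ka_D(U')+3\nu(y_{U'})<\nu(f_0)$. Toric transforms make $f_0$ divisible by $\prod y_E^{\lceil\ka_D(E)\rceil+2}$, and then $f_0$ is a coefficient.
\end{proof}

Coefficients need not exist when $h(\nu)=2$. In that case we use the following.

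\begin{lemma}\label{surface}
Let $h(\nu)=2$, and let $D$ be transversal. Every pair has a descendant $U$ lying over $T$, with irreducible boundary, such that $w=\nu(y_U)\ord_{y_U}$ satisfies $\ka_D(w)<\ka_D(\nu)$ and $\ka_{D'}(w)\le\ka_{D'}(\nu)$ for all directions $D'$ of the frame.
\end{lemma}

\begin{proof}
Here $r(\nu)=\delta(\nu)=1$, and $\nu|_F$ is divisorial. Choose $U$ full, over $T$, with irreducible boundary $y$. We also require that $U$ contain a lift to $F$ of a residual transcendence basis of $\nu|_F$, and that a uniformizer of $\nu|_F$ be a monomial. Being normal, $U$ contains the valuation ring of $\nu|_F$. So every nonzero element of $F$ is a Laurent monomial, and $F[t]\subset U[1/y]$. On $U[1/y]$ we have $w\le\nu$, with equality exactly on Laurent monomials.

Put $a=\ka_D(w)$. It is attained, so $\varphi_a$ is nontrivial on $\G=\gr_wU[1/y]$. Since $w$ is divisorial and $\nu$ is not, there is $g\in F[t]$ with $\nu(g)>w(g)$. Take $g$ of least degree. Its initial form is a nonunit of $\G$, so it is transcendental over $\gr_wF$, and $\varphi_a$ does not fix it. Hence $w(D^{(j)}g)+ja=w(g)$ for some $j\ge1$. By minimality $D^{(j)}g$ is a Laurent monomial. This gives $\ka_D(\nu)>a$.

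It also shows that the kernel of $\G\to(\G/\m_U\G)[[s]]$ is not $\m_U\G$. The kernel is a homogeneous prime and $U/y$ has dimension one, so the kernel is zero. Therefore
$$w(u)=\min_j\big(\nu(D^{(j)}u)+ja\big),\qquad u\in U[1/y].$$
As $D'$ commutes with $D$, we conclude that $\ka_{D'}(w)\le\ka_{D'}(\nu)$.
\end{proof}

\section{Change of direction}

The goal of this section is the following result.

\begin{proposition}\label{adapt}
Let $\nu$ be bounded, and let $D$ be a transversal direction of a frame on a model $T$ along $\nu$.
\begin{enumerate}
\item Every pair $U$ along $\nu$ has a descendant adapted to $D$.
\item If $D'$ is a direction of the same frame, and $g$ is a nonunit monomial of $U$ with $\nu(g)\ge\ka_{D'}(\nu)$, then $U$ has a descendant $U'$ with
$$\ka_D(U')+\exc_{D'}(U',g)<\ka_D(\nu).$$
\end{enumerate}
\end{proposition}

For $h(\nu)=2$ this is Lemma \ref{surface}. For $h(\nu)\ge3$, part (2) follows from (1) by Lemmas \ref{scalars} and \ref{deepen}. We prove (1) by induction on $\delta(\nu)$. So for the rest of this section $h(\nu)\ge3$, the pair $U$ is full, and the proposition holds for bounded valuations of smaller transcendence defect.

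\begin{lemma}\label{key}
Let $D_1$, $D_2$ be transversal directions of one frame. If a full pair is adapted to $D_1$, then it has a descendant adapted to $D_2$.
\end{lemma}

\begin{proof}
We may assume that $\ka=\ka_{D_2}(\nu)$ is finite. By Lemma \ref{scalars}, we may also assume that the pair has a coefficient $f$ for $D_1$. Let $\nu'$ be the thickening of $\nu$ in the direction $D_1$ with $\rho=\nu(f)$. By (\ref{commute}), $\ka_{D_1}(\nu')\le\nu'(f)$ and $\ka_{D_2}(\nu')\le\ka$. By (\ref{loss}), it is enough to find a descendant $W$ along $\nu'$ with
\begin{equation}\label{goal}
\ka_{D_2}(W)+\exc_{D_1}(W,f)<\ka.
\end{equation}

Suppose that $\ka_{D_2}(\nu')<\ka$. The value group of $\nu'$ is dense, so there is $g$ with $\ka_{D_2}(\nu')<\nu'(g)<\ka$. Lemma \ref{approx}, applied to $(D_2,g)$ and $(D_1,f)$, gives (\ref{goal}).

Suppose that $\ka_{D_2}(\nu')=\ka$. Let $g\ne0$ lie in the model of the frame, and let $j\ge1$. Since $\ka$ is not attained for $\nu$,
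$$\nu'(D_2^{(j)}g)+j\ka=\min_i\big(\nu(D_2^{(j)}D_1^{(i)}g)+j\ka+i\rho\big)>\nu'(g).$$
So $\ka$ is not attained for $\nu'$ either, and $D_2$ is transversal for $\nu'$. As $\delta(\nu')<\delta(\nu)$, Proposition \ref{adapt}(2) gives (\ref{goal}).
\end{proof}

Consider frames, on models along $\nu$, which have a transversal direction. Call such a frame \emph{reachable} if $U$ has a descendant adapted to one of its transversal directions. By Lemma \ref{key}, the same then holds for all of them. By Corollary \ref{cor}, the descendant may be taken to lie over any other given model. Say that two frames are \emph{linked} if both or neither are reachable. This is the case in two situations.
\begin{itemize}
\item[(a)] The frames are on the same model, and differ in one coordinate whose direction is transversal. Each $D'^{(j)}$ is then a combination of $D^{(1)},\dots,D^{(j)}$ with coefficients in the model, and conversely. So the two depths agree.
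\item[(b)] The frames have transversal directions with the same field $F$, and with coordinates $t$ and $t/u$, where $u\in F$. The depths then differ by $w(u)$, and we may take $u$ to be a Laurent monomial on the descendant.
\end{itemize}

Call a frame $(z,u)$ \emph{regular} if $u$ is a regular system of parameters whose values span $\Gamma\otimes\mathbb Q$, and $z$ consists of $d(\nu)$ elements with algebraically independent residues. Since $\delta(\nu)\ge1$, the values of $u$ satisfy a linear relation. It involves at least two parameters, and their directions are transversal. This gives a third situation.
\begin{itemize}
\item[(c)] Blow up $(u_1,\dots,u_s)$, where $\nu(u_1)$ is least, and replace $u_i$ by $u_i/u_1$ for $2\le i\le s$. The new frame is linked to $(z,u)$. Indeed, (b) applies to a transversal coordinate $t\ne u_1$ among the $u_i$.
\end{itemize}

A frame on a full pair is \emph{standard} if it contains equations of all boundary components and $d(\nu)$ elements with algebraically independent residues.

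\begin{lemma}\label{frames}
All standard frames on a full pair are linked. They are also linked to the standard frames on its admissible transforms.
\end{lemma}

\begin{proof}
First consider two standard frames with the same boundary equations. Fix $r(\nu)$ of these equations with independent values, and call them $y'$. Write either frame as $(y',z_1,\dots,z_d,x_1,\dots,x_\delta)$, where the $z_i$ have independent residues. Let $g_1,\dots,g_{d+\delta}$ be general $\k$-linear combinations of generators of the model. Replace $x_1,z_1,\dots,z_d,x_2,\dots,x_\delta$, in this order, by $g_1,g_2,\dots$. By generality each intermediate system is a frame, and the coordinates kept at each step include $y'$ and $d$ elements with independent residues. By (a), both frames are linked to $(y',g)$.

Next we must replace a boundary equation $y$ by $\gamma y$, with $\gamma$ a unit. We may work with a regular standard frame. If the values of the other parameters span $\Gamma\otimes\mathbb Q$, use (a). Otherwise there is a parameter $x\ne y$ whose value is in the span of the values of the parameters other than $x$ and $y$. Choose $i\ge0$ with $i\nu(x)<\nu(y)<(i+1)\nu(x)$, and put $v=y/x^i$ and $v'=x/v$. By repeated use of (c), the two frames are linked to frames on one model, in which $(y,x)$ is replaced by $(v,v')$ and by $(\gamma v,v'/\gamma)$ respectively. Since $vv'=x$, either of $v$, $v'$ completes the remaining parameters to a set whose values span. So two applications of (a) link these frames.

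Finally, an admissible center is generated by part of a regular standard frame, and (c) produces a standard frame on the transform.
\end{proof}

\begin{proof}[Proof of Proposition \ref{adapt}]
A regular standard frame on $U$ is reachable. To see this, take a parameter $t$ in it whose direction $D_0$ is transversal. If $t$ is not a boundary equation, then $\ka_{D_0}(U)=0$. If it is, then $\ka_{D_0}(U)\le\nu(t)$. In both cases $\nu(t)<\ka_{D_0}(\nu)$, because the depth is not attained.

We now realize the given direction $D$ in a standard frame. Let $B_0$ be the local ring, at the center of $\nu$, of the polynomial ring on the coordinates of the frame other than $t$. It is a model of $F$. By Lemma \ref{monomials}, it is dominated by a full pair $B_1$ of $F$. The localization $T_1$ of $T[B_1]$ at the center of $\nu$ is \'etale over $B_1[t]$. Give it the boundary coming from $B_1$. It is full because $D$ is transversal. A standard frame on $B_1$, together with $t$, is a standard frame on $T_1$ having the direction $D$.

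By Lemma \ref{monomials}, $T_1$ has a descendant $T_2$ lying over $U$, on which $y_U$ is a monomial divisible by $y_{T_2}$. By (W), a chain of admissible transforms and their inverses joins $U$ to $T_2$. All its members dominate $U$ and have the preimage boundary, so they are full. By Lemma \ref{frames}, the standard frames on $U$, $T_2$ and $T_1$ are linked. Hence $U$ has a descendant adapted to $D$, and by Corollary \ref{cor} we may take it to lie over $T$.
\end{proof}

\section{Factorization and monomialization of generating sequences}

\begin{theorem}\label{real}
Any two pairs $R$, $S$ along a real valuation $\nu$ have descendants with the same underlying ring.
\end{theorem}

\begin{proof}
We use induction on $\delta(\nu)$, starting from Lemma \ref{abhyankar}. We may assume that $R$ is full, that $S$ lies over $R$, and that $y_R$ is a monomial on $S$ divisible by $y_S$. If $h(\nu)=2$, then $S$ is an iterated quadratic transform of $R$ by \cite{Ab1}. So let $h(\nu)\ge3$ and $\delta(\nu)\ge1$. Fix a standard frame on $T=R$.

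We claim that, after passing to descendants, some $f$ is a coefficient for one direction $D$ on both pairs. If $\nu$ is unbounded, take $D$ of infinite depth and $f=y_R^N$ with $N$ large. If $\nu$ is bounded, take any transversal $D$. By Proposition \ref{adapt}, both pairs have adapted descendants. The valuation $\nu|_F$ is bounded with $h(\nu|_F)\ge2$, so its value group is dense. Corollary \ref{cor}(2) now provides $f\in F$.

By Lemma \ref{thick} and induction, the two pairs have descendants along $\nu_{\nu(f)}$ with the same ring $W$. Apply Proposition \ref{translate} to both sequences with the same $c$. We obtain descendants $\bar R$ and $\bar S$ along $\nu$. By part (4), their completions are isomorphic to the same ring $\widehat{W_c}$, by isomorphisms which agree on $T$. For $a,b\in T$, the fraction $a/b$ lies in $\bar R$ if and only if $b$ divides $a$ in its completion, and likewise for $\bar S$. Hence $\bar R=\bar S$.
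\end{proof}

Theorem \ref{main} follows from Theorem \ref{real} and Proposition \ref{rank}, by induction on $n$.

We turn to finite extensions. An extension of pairs $R\subset S$ is \emph{monomial} if the following hold: $S$ dominates $R$; each boundary has $r(\nu)$ components, with independent values; $y_R$ is a monomial on $S$; and the map between the quotients by all boundary equations is \'etale.

\begin{lemma}\label{radical}
Let $K_1=K(\theta_1,\dots,\theta_s)$, where $\theta_i^{e_i}\in K$ and $e=\prod e_i$ is prime to $p$. Let $\nu_1$ be a real valuation of $K_1$, with restriction $\nu$ to $K$. Suppose that the $\nu_1(\theta_i)$ generate a group of order $e$ modulo the value group of $\nu$. Then any pairs $R$ of $K$ and $S$ of $K_1$ along $\nu_1$ have descendants which form a monomial extension.
\end{lemma}

\begin{proof}
The products $\theta^\alpha$ with $0\le\alpha_i<e_i$ form a basis of $K_1/K$, with distinct values modulo $\Gamma$. The two residue fields are equal. We use induction on $\delta(\nu)$. The case $\delta(\nu)=0$ follows from Lemma \ref{monomials} and the first assertion of Lemma \ref{abhyankar}. Let $\delta(\nu)\ge1$.

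Take a full descendant $T$ of $R$, with $r=r(\nu)$ boundary components, on which the $\theta_i^{e_i}$ are Laurent monomials. Consider the group generated by $T^\times$, the $y_E$ and the $\theta_i$. Its quotient by $T^\times$ is free of rank $r$, so $T^\times$ has a complement. Multiply the $y_E$ by units so that they lie in this complement. Choose a basis $y_1^*,\dots,y_r^*$ of the complement, of positive values, in which the $y_E$ have nonnegative exponents. Let $(y,x)$ be a regular standard frame on $T$. The localization $T_1$ of $T[y^*]$ at the center of $\nu_1$ is a model of $K_1$ with frame $(y^*,x)$, and $T\subset T_1$ is monomial.

By expanding in the basis $\theta^\alpha$, we can choose $T$ and $y^*$ so that finitely many given elements of $K_1$ are Laurent monomials on $T_1$, and are regular if their values are nonnegative. Suppose that $h(\nu)=2$, and take $S$ full. We can then make $T_1$ dominate $S$, with $y_S$ a monomial. By \cite{Ab1}, $T_1$ is a descendant of $S$, and we are done.

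Let $h(\nu)\ge3$. Let $x_1$ be a parameter among the $x_i$, and let $D$ be its direction. It is transversal, and it has the same meaning and the same depth on $K$ and on $K_1$.

If $\nu_1$ is unbounded, we can arrange that this depth is infinite. Indeed, if $\partial/\partial x_1$ is bounded, then some other partial derivative is not. Replacing the corresponding $y_j^*$ by $y_j^*(1+x_1)$, or $x_j$ by $x_j+x_1$, makes $\partial/\partial x_1$ unbounded. If $\nu_1$ is bounded, so is $\nu$. In either case, as in Theorem \ref{real}, some $f\in K$ is a coefficient for $D$ on descendants of both $R$ and $S$.

The thickening of $\nu_1$ with $\rho=\nu(f)$ restricts to that of $\nu$, whose value group is contained in $\Gamma$. So it satisfies the hypothesis of the lemma. By induction there is a monomial extension $W\subset W_1$ of descendants along it. Translate both sequences with the same $c$. The maps $\psi_c$ agree on $T$, so for almost all $c$ the extension $W_c\subset W_{1,c}$ is defined and monomial. Proposition \ref{translate}(4) turns it into a local map $\widehat{W^c}\to\widehat{W_1^c}$ which is the identity on $T$. Hence $W^c\subset W_1^c$. This extension is monomial, because the conditions can be checked on completions.
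\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
The defect is a power of $p$, so $e=[\Gamma^*:\Gamma]$, where $\Gamma^*$ is the value group of $\nu^*$. By Hensel's lemma, the henselization of $K^*$ is also the henselization of a field $K_1$ as in Lemma \ref{radical}. Put $K_2=K^*K_1$.

A finite subextension of a henselization is generated by a simple root, modulo the maximal ideal, of a monic polynomial over the valuation ring \cite{KN}. By (P), we can make the coefficients of such a polynomial regular. So an iterated monoidal transform of $S$ has an \'etale local extension which is a model of $K_2$. The same is true for some model of $K_1$.

All residue fields are $\k$, so these \'etale extensions induce isomorphisms of completions. Sequences of monoidal transforms with centers over the closed point therefore correspond under them. We get such sequences by blowing up the closed point, taking the exceptional divisor as boundary, and passing to descendants. Applying Theorem \ref{real} in $K_2$ in this way, we obtain an iterated monoidal transform $S_0$ of $S$, and models $S_1$ of $K_1$ and $S_2$ of $K_2$, such that $S_0\subset S_2$ and $S_1\subset S_2$ induce isomorphisms of completions.

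Apply Lemma \ref{radical} to $R$ and the quadratic transform of $S_1$, with its exceptional boundary. We may first make the $\theta_i^{e_i}$ Laurent monomials on $R$. We get a monomial extension $\bar R\subset\bar S_1$. Let $\bar S_2$ and $\bar S$ be the corresponding transforms of $S_2$ and $S_0$. Then $\bar R\subset\bar S_2\cap K^*=\bar S$. The extension $\bar R\subset\bar S$ is monomial, since $\bar S$ and $\bar S_1$ have the same completion. This gives the required parameters.

Let $r=1$, and write $u_1=\gamma_1x_1^a$. The powers $1,x_1,\dots,x_1^{a-1}$ form a basis of the completion of $\bar S$ over that of $\bar R$. The same holds for $\bar S_1$, so $a\le[K_1:K]=e$. The $\theta_i$ are Laurent monomials on $\bar S_1$, so $\nu^*(x_1)$ generates $\Gamma^*/\Gamma$. Hence $a=e$.

Modulo any power of $\m_{\bar S}$, an element of $\bar S$ is a sum $\sum_{i<e}b_ix_1^i$ with $b_i\in\bar R$. The terms of this sum have distinct values. By Nakayama's lemma, the ideal of elements of value at least $\gamma$ in $\bar S$ is generated by the products $bx_1^i$ of value at least $\gamma$, with $b\in\bar R$. The assertion on generating sequences follows.
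\end{proof}

\begin{remark}
Some hypothesis on the ramification is needed in Theorem \ref{tame}, by \cite{C3}. Our proof uses tameness to find a translation which acts on both fields. It does not cover wildly ramified extensions without defect.
\end{remark}

\end{document}
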